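\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Constraint equations with sign-changing mean curvature]{Multiplicity and non-existence for the vacuum conformal constraint equations with sign-changing mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a priori bounds for the vacuum Einstein conformal constraint system on closed manifolds of dimension $n\ge3$. They hold for a set of data which is open and dense, in a Sobolev topology, among those whose mean curvature changes sign. For these data the system has no solution when the transverse-traceless tensor is large. If the Yamabe invariant is positive, it has at least two solutions when this tensor is small and nonzero, and at least one when it vanishes. The behavior found by Maxwell in a symmetric model is therefore the generic one.
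\end{abstract}

\maketitle

\section{Statement of the results.}

Let $M$ be a closed connected manifold of dimension $n\ge3$. Let $g$ be a Riemannian metric, $\tau$ a function and $\sigma$ a symmetric, trace-free and divergence-free $2$-tensor (a TT tensor), all of them smooth. For $\theta\ge0$ we study the vacuum conformal constraint system
\begin{equation}\label{C}\tag{$C_\theta$}
\begin{cases}
c_n\triangle_g\vp+R_g\vp+\kappa\tau^2\vp^{N-1}=|\theta\sigma+L_gW|_g^2\,\vp^{-N-1},\\
\Div_g L_gW=\kappa\,\vp^N d\tau ,
\end{cases}
\end{equation}
whose unknowns are a smooth positive function $\vp$ and a smooth vector field $W$. Here $\triangle_g=-\Div_g\nabla$, $R_g$ is the scalar curvature, and
\[
N=\frac{2n}{n-2},\quad \kappa=\frac{n-1}{n},\quad c_n=\frac{4(n-1)}{n-2},\quad
(L_gW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\Div_gW)g_{ij}.
\]

This system is the standard tool for producing initial data in general relativity. If $(\vp,W)$ solves it, then
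\[
\hat g=\vp^{N-2}g,\qquad \hat K=\vp^{-2}(\theta\sigma+L_gW)+\frac\tau n\hat g
\]
satisfy the vacuum constraint equations, with mean curvature $\tau$ and volume $\int_M\vp^Ndv_g$. We make the usual assumption that $g$ has no nonzero conformal Killing field. It holds generically, see Beig, Chru\'sciel and Schoen \cite{BCS}.

When $\tau$ is a nonzero constant and $\sigma\not\equiv0$, there is exactly one solution for each $\theta>0$, see Isenberg \cite{Ise}. When $\tau$ has no zero, Dahl, Gicquaud and Humbert \cite{DGH} reduced existence for all $\theta>0$ to the non-solvability of a limit equation. For arbitrary $\tau$, Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Max09} found a solution when the Yamabe invariant $Y(g)$ is positive and $\theta\sigma$ is small and nonzero. These results leave two questions open when $\tau$ changes sign: is the smallness of $\theta\sigma$ needed, and is the solution unique? Maxwell \cite{Max11} studied a model on flat tori, in which $\tau$ is piecewise constant and depends on one variable. For certain data with sign-changing $\tau$ he found that solutions exist only when the TT tensor is small, and that there is then in general more than one. We show that non-existence and multiplicity occur in the same way for generic data on every closed manifold.

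Fix $n<p<\infty$. Let $\cD$ be the set of smooth triples $(g,\tau,\sigma)$ such that $g$ has no nonzero conformal Killing field, $\tau$ takes both signs and $\sigma$ is a TT tensor for $g$. We give $\cD$ the $W^{2,p}\times W^{2,p}\times W^{1,p}$ topology. A solution of \eqref{C} is called nondegenerate if the linearized system has trivial kernel.

\begin{theo}\label{main}
There is an open and dense subset $\cG$ of $\cD$ with the following properties. For every $(g,\tau,\sigma)\in\cG$ there exists $\theta_2<+\infty$ such that \eqref{C} has no solution for $\theta>\theta_2$. If in addition $Y(g)>0$, there exists $0<\theta_1\le\theta_2$ such that \eqref{C} has:
\begin{itemize}
\item at least one solution if $\theta=0$,
\item at least two solutions, with different volumes, if $0<\theta<\theta_1$,
\item at least two solutions for every $\theta>0$ for which it has a nondegenerate one.
\end{itemize}
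The second item remains true if $\theta\sigma$ is replaced by any nonzero TT tensor which is small enough in $C^0$.
\end{theo}

Apart from Maxwell's model, the closest result is that of Nguyen \cite{Ngu}. He obtained non-existence, non-uniqueness and solutions with $\sigma\equiv0$ for special data. In his examples the mean curvature is a multiple of a large power of a positive function $f$ satisfying $|L_g(df/f)|\le c|df/f|^2$. Folds were observed numerically for symmetric data by Dilts, Holst, Kozareva and Maxwell \cite{DHKM}, and spherically symmetric data are studied by Castillon and Nguyen \cite{CN}. Gicquaud \cite{Gic} proved a uniqueness theorem for small TT tensors under a bound on the volume, see also Coudray and Gicquaud \cite{CG}. Theorem \ref{main} shows that such a bound cannot be dropped for generic sign-changing $\tau$. To our knowledge, neither non-existence nor multiplicity was known for generic data with sign-changing mean curvature.

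The set $\cG$ is in particular open in the $C^\infty$ topology. Its density is proved in the Sobolev topology above, for every finite $p$, and we do not claim it in $C^\infty$. Nor do we claim that the values of $\theta$ for which a solution exists form an interval.

One can also keep the TT tensor fixed and vary the size of the mean curvature.

\begin{corol}
Let $(g,\tau,\sigma)\in\cG$ and $t>0$. The system $(C_1)$ with data $(g,t\tau,\sigma)$ has no solution for $t$ large. If $Y(g)>0$, it has at least two solutions for $t$ small. Moreover, on every closed manifold of dimension $n\ge3$, the data for which $(C_1)$ has no solution contain a nonempty $C^\infty$-open set.
\end{corol}

\begin{proof}
A pair $(\vp,W)$ solves \eqref{C} with $\theta=t^{n-1}$ if and only if $(t^{1-n/2}\vp,t^{1-n}W)$ solves $(C_1)$ with data $(g,t\tau,\sigma)$. So the first two assertions follow from Theorem \ref{main}. For the last one, fix $\theta>\theta_2$. By Theorem \ref{stab} below, $(g,\tau,\theta\sigma)$ is not a $C^\infty$ limit of data for which $(C_1)$ is solvable.
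\end{proof}

The strategy comes from Premoselli's work \cite{Pre} on the Einstein-scalar field Lichnerowicz equation: a stability theorem, proved by blow-up analysis, forces a first solution to be accompanied by a second one. Section \ref{secstab} defines $\cG$ and states our stability theorem. Section \ref{secblow} contains the blow-up analysis, and Section \ref{secproof} completes the proof of stability. Section \ref{secuc} proves a unique continuation property, which is used in Section \ref{secgen} to show that $\cG$ is dense. Theorem \ref{main} is proved in Section \ref{secmult}.

\section{Stability of the system \eqref{C}.}\label{secstab}

Fix $1<q<\frac n{n-1}$. Let $(g,\tau,\sigma)\in\cD$, assume that $0$ is a regular value of $\tau$, and set $\Sigma=\tau^{-1}(0)$. We call \emph{limit solution} a pair $(\theta,W)$, with $\theta\in\RR$ and $W$ a vector field in $W^{1,q}$, such that $A=\theta\sigma+L_gW$ satisfies
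\begin{equation}\label{L}\tag{$L$}
\rho:=\frac{|A|_g}{\sqrt\kappa\,|\tau|}\in L^1(M)\qquad\text{and}\qquad \Div_gA=\kappa\rho\,d\tau .
\end{equation}
The equation is understood in the sense of distributions on all of $M$. If $|\theta|+\int_M\rho\,dv_g=0$, then $\theta=0$ and $W$ is a conformal Killing field, so $W=0$. Since \eqref{L} is positively homogeneous, every limit solution other than $(0,0)$ has a positive multiple with
\[
|\theta|+\int_M\rho\,dv_g=1 .
\]
We then say that it is \emph{normalized}.

We define $\cG$ as the set of triples in $\cD$ for which $0$ is a regular value of $\tau$ and $(0,0)$ is the only limit solution.

\begin{theo}\label{stab}
Let $(g_k,\tau_k,\sigma_k)\in\cD$ converge in $C^\infty$ to $(g,\tau,\sigma)\in\cG$. Let $\theta_k\ge0$ and let $(\vp_k,W_k)$ solve $(C_{\theta_k})$ with data $(g_k,\tau_k,\sigma_k)$. Then
\[
\sup_k\big(\theta_k+\|\vp_k\|_{C^0}+\|W_k\|_{C^1}\big)<+\infty .
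\]
If $\theta_k\to\theta>0$, a subsequence of $(\vp_k,W_k)$ converges in $C^\infty$ to a solution of \eqref{C}.
\end{theo}

\begin{theo}\label{gen}
The set $\cG$ is open and dense in $\cD$.
\end{theo}

For $\theta=0$ and $\tau$ without zeros, \eqref{L} is the limit equation of \cite{DGH}, and the rescaling that leads to it is taken from that paper. What is new here is the role of $\Sigma$. The integrability of $|A|/|\tau|$ forces $A$ to vanish on $\Sigma$ in an averaged sense. This prevents the volume from concentrating on $\Sigma$. It also makes \eqref{L} overdetermined, which is the reason for Theorem \ref{gen}.

Note that Theorem \ref{stab} bounds $\theta$ as well as the solutions. The Leray--Schauder degree of the system is therefore independent of $\theta$ and equal to zero. This is the computation made in \cite[Section 2]{Pre} for a scalar equation, and modelled there on an argument of Schoen. The mountain-pass and comparison arguments of \cite{Pre} are not available for \eqref{C}, so we obtain the second solution from the degree itself. For the vacuum system, multiplicity was already deduced from non-existence in \cite{Ngu}, and degree theory was used by Anderson \cite{And}.

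\section{Blow-up estimates.}\label{secblow}

We write $P_g=\Div_gL_g$. This operator is elliptic and self-adjoint, and its kernel consists of the conformal Killing fields. For data in $\cD$ it is thus an isomorphism from $W^{2,p}$ to $L^p$, and from $W^{1,q}$ to the dual of $W^{1,q'}$, where $q'=q/(q-1)>n$. The same is true for all metrics close to $g$ in $W^{2,p}$. We begin with a lemma that produces limit solutions.

\begin{lemme}\label{limit}
Let $(g_k,\tau_k,\sigma_k)\to(g,\tau,\sigma)$ in $\cD$, where $0$ is a regular value of $\tau$. Let $\theta_k\in\RR$, $0\le\rho_k\in L^1$ and $W_k\in W^{1,q}$ satisfy
\[
P_{g_k}W_k=\kappa\rho_k\,d\tau_k,\qquad |\theta_k|+\int_M\rho_k\,dv_{g_k}\to1 .
\]
Then, up to a subsequence, $\theta_k\to\theta$ and $W_k\to W$ in $W^{1,q}$. Set $A=\theta\sigma+L_gW$. If moreover
\begin{equation}\label{ident}
\rho_k\to\frac{|A|}{\sqrt\kappa\,|\tau|}\quad\text{in }L^1_{loc}(M\setminus\Sigma),
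\end{equation}
then $(\theta,W)$ is a normalized limit solution.
\end{lemme}

\begin{proof}
Up to a subsequence, $\theta_k\to\theta$ and $\rho_kdv_{g_k}$ converges weakly to a measure $\mu\ge0$, with $|\theta|+\mu(M)=1$. The embedding $W^{1,q'}\subset C^0$ is compact and $d\tau_k\to d\tau$ uniformly. So the right-hand sides converge in the norm of the dual of $W^{1,q'}$. Since $g_k\to g$ in $C^1$, the operators $P_{g_k}$ converge to $P_g$ in the corresponding operator norm. Hence $W_k\to W$ in $W^{1,q}$, and
\begin{equation}\label{weak}
\kappa\int_Md\tau(Z)\,d\mu=-\int_M\langle A,\nabla Z\rangle\,dv_g
\end{equation}
for all smooth vector fields $Z$.

Assume \eqref{ident}. On $M\setminus\Sigma$ the finite measure $\mu$ then has density $|A|/(\sqrt\kappa|\tau|)$. This function is thus integrable, and
\begin{equation}\label{trace}
\frac1\delta\int_{\{|\tau|\le\delta\}}|A|\,dv_g\le\int_{\{|\tau|\le\delta\}}\frac{|A|}{|\tau|}\,dv_g\longrightarrow0\quad\text{as }\delta\to0 .
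\end{equation}
Take $Z=\chi(\tau/\delta)\nabla\tau$ in \eqref{weak}, where $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$. Since $|\nabla Z|\le C/\delta$, letting $\delta\to0$ gives $\int_\Sigma|d\tau|^2d\mu=0$. As $d\tau$ does not vanish on $\Sigma$, we get $\mu(\Sigma)=0$. This proves the lemma.
\end{proof}

In the rest of this section and in the next one, $(\theta_k,\vp_k,W_k)$ is as in Theorem \ref{stab}, and $C$ denotes constants independent of $k$. We set
\[
A_k=\theta_k\sigma_k+L_{g_k}W_k,\qquad \gamma_k=1+\theta_k+\int_M\vp_k^Ndv_{g_k}.
\]
The operator $L_{g_k}P_{g_k}^{-1}$ has order $-1$. Its kernel is bounded by $Cd_g(x,y)^{1-n}$, uniformly in $k$, since $g_k\to g$ smoothly and $P_g$ is invertible. Splitting the representation formula for $L_{g_k}W_k$ at distance $r$ from $x$ gives
\begin{equation}\label{green}
|A_k(x)|\le Cr\sup_{B_x(r)}\vp_k^N+Cr^{1-n}\gamma_k\qquad\text{for }x\in M,\ 0<r\le1 .
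\end{equation}
Our first estimate controls $\vp_k$ away from the zeros of the mean curvature.

\begin{lemme}\label{point}
We have $\tau_k^{2n}\vp_k^N\le C\gamma_k$ in $M$.
\end{lemme}

\begin{proof}
We omit the index $k$. Let $m$ be the maximum of $\tau^{2n}\vp^N$, attained at $x$. Then $\tau(x)\ne0$, and the function $m^{1/N}|\tau|^{2-n}$ touches $\vp$ from above at $x$. Hence $\triangle\vp\ge-C\tau^{-2}\vp$ at $x$. Multiplying the first equation of \eqref{C} by $\vp^{N+1}$, we obtain at this point
\[
\kappa\tau^2\vp^{2N}\le|A|^2+C\tau^{-2}\vp^{N+2}.
\]
Since $N+2=N(2-\frac2n)$, multiplication by $\tau^{4n-2}$ gives
\begin{equation}\label{m}
\kappa m^2\le\big(|\tau(x)|^{2n-1}|A(x)|\big)^2+Cm^{2-\frac2n}.
\end{equation}
Apply \eqref{green} with $r=\eta|\tau(x)|$. For small $\eta$ we have $r\le1$ and $|\tau|\ge|\tau(x)|/2$ in $B_x(r)$, so that
\[
|\tau(x)|^{2n-1}|A(x)|\le C\eta m+C\eta^{1-n}\gamma .
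\]
Fix $\eta$ with $C\eta\le\sqrt\kappa/2$. Since $\gamma\ge1$, \eqref{m} yields $m\le C\gamma$.
\end{proof}

\begin{lemme}\label{volume}
The sequence $(\gamma_k)_k$ is bounded.
\end{lemme}

\begin{proof}
Suppose that $\gamma_k\to+\infty$ along a subsequence, and set
\[
u_k=\gamma_k^{-1/N}\vp_k,\qquad\rho_k=u_k^N,\qquad\hat A_k=\gamma_k^{-1}A_k .
\]
The first part of Lemma \ref{limit} applies to $\theta_k/\gamma_k$, $\rho_k$ and $W_k/\gamma_k$. Let $(\theta,W)$ be the limit and $A=\theta\sigma+L_gW$. By Lemma \ref{point}, $\rho_k$ is bounded on compact subsets of $M\setminus\Sigma$. By interior elliptic estimates, $W_k/\gamma_k$ is bounded in $W^{2,p}_{loc}(M\setminus\Sigma)$. Hence $\hat A_k\to A$ locally uniformly in $M\setminus\Sigma$. The first equation of \eqref{C} becomes
\begin{equation}\label{resc}
\gamma_k^{-2/n}u_k^{N+1}\big(c_n\triangle_{g_k}u_k+R_{g_k}u_k\big)+\kappa\tau_k^2\rho_k^2=|\hat A_k|^2 .
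\end{equation}

Let $B$ be a small closed ball of center $x_0$ and radius $r$ in $M\setminus\Sigma$. Choose $\Lambda$ with $\Lambda r^2>\sup_k\sup_Bu_k$. The maximum over $B$ of $u_k-\Lambda d_g(x_0,\cdot)^2$ is attained at an interior point $y_k$. There we have $u_k(y_k)\ge u_k(x_0)$ and $\triangle_{g_k}u_k(y_k)\ge-C\Lambda$. By \eqref{resc},
\[
\kappa\tau_k(y_k)^2\rho_k(x_0)^2\le|\hat A_k(y_k)|^2+o(1).
\]
At a minimum point of $u_k+\Lambda d_g(x_0,\cdot)^2$ we get the reverse inequality in the same way. Therefore
\[
\inf_B\frac{|A|}{\sqrt\kappa|\tau|}\le\liminf_k\rho_k(x_0)\le\limsup_k\rho_k(x_0)\le\sup_B\frac{|A|}{\sqrt\kappa|\tau|}.
\]
Letting $r\to0$ gives pointwise convergence of $\rho_k$ in $M\setminus\Sigma$, and \eqref{ident} follows by dominated convergence. By Lemma \ref{limit}, $(\theta,W)$ is a normalized limit solution. This contradicts $(g,\tau,\sigma)\in\cG$.
\end{proof}

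\section{Uniform bounds: proof of Theorem \ref{stab}.}\label{secproof}

By Lemma \ref{volume}, $\theta_k$ and the volumes are bounded. We now bound $\vp_k$ on all of $M$. Let $m_k=\max_M\vp_k$, and assume that $m_k\ge1$. Taking $r=m_k^{-N/n}$ in \eqref{green} gives
\[
|A_k|^2\le Cm_k^{2N(n-1)/n}=Cm_k^{N+2}.
\]
On $E_k=\{\vp_k>m_k/2\}$ the first equation of \eqref{C} then gives $\triangle_{g_k}\vp_k\le Cm_k$. By Kato's inequality, $v_k=(\vp_k-m_k/2)^+$ satisfies weakly
\[
(\triangle_{g_k}+1)v_k\le Cm_k\mathbf 1_{E_k}.
\]
The Green function of $\triangle_{g_k}+1$ is positive and bounded by $Cd_g(x,y)^{2-n}$. The volume bound gives $|E_k|\le Cm_k^{-N}$. At a maximum point of $\vp_k$ we thus find
\[
\frac{m_k}2\le Cm_k|E_k|^{2/n}\le Cm_k^{1-2N/n}.
\]
So $m_k$ is bounded. By the second equation, $W_k$ is bounded in $W^{2,p}$, and hence in $C^1$.

For the lower bound we use Maxwell's Green function argument \cite{Max09}. For a large constant $\Lambda$ and some $c>0$, the upper bound on $\vp_k$ gives
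\[
(c_n\triangle_{g_k}+\Lambda)\vp_k\ge|A_k|^2\vp_k^{-N-1}\ge c|A_k|^2 .
\]
The Green function of this operator is bounded below by a positive constant. Also, $\sigma_k$ is $L^2$-orthogonal to $L_{g_k}W_k$. Hence, for some $c'>0$,
\begin{equation}\label{lower}
\min_M\vp_k\ge c'\int_M|A_k|^2dv_{g_k}\ge c'\theta_k^2\int_M|\sigma_k|^2dv_{g_k}.
\end{equation}
We have $\sigma\not\equiv0$, since otherwise $(1,0)$ would be a limit solution. If $\theta_k\to\theta>0$, then $\vp_k$ stays between two positive constants. Elliptic regularity now bounds $(\vp_k,W_k)$ in every $C^l$, and Theorem \ref{stab} follows. \qed

\section{A unique continuation property.}\label{secuc}

We need unique continuation for $P_g$ with bounded first-order terms. The principal symbol of $P_g$ is not scalar, so we give a proof. It applies twice the Carleman estimate for Dirac operators, in the form used by Booss-Bavnbek and Wojciechowski \cite[Chapter 8]{BW}. For the Euclidean Lam\'e system, compare Weck \cite{Weck}.

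\begin{prop}\label{uc}
Let $\Omega\subset M$ be open and connected. Let $W\in W^{2,2}_{loc}(\Omega)$ satisfy $|P_gW|\le b\,(|W|+|\nabla W|)$, where $b$ is locally bounded in $\Omega$. If $W$ vanishes on a nonempty open subset of $\Omega$, then $W\equiv0$ in $\Omega$.
\end{prop}

\begin{proof}
Suppose not. Then $W$ vanishes in some small geodesic ball, relatively compact in $\Omega$, whose boundary $S$ meets the support of $W$. Let $t$ be the signed distance to $S$, positive outside the ball.

Let $D=d+d^*$ act on differential forms. Near $S$ we trivialize the bundle of forms by radial parallel transport. Then
\[
D=G(\partial_t+B_t+F_t).
\]
Here $G$ is a pointwise isometry, $B_t$ is a smooth family of self-adjoint elliptic first-order operators on $L^2(S)$, and $F_t$ has order zero. For $T>0$ small and $s>0$ large, set
\[
e=\exp\big(s(T-t)^2\big),\qquad\lambda=2s(T-t).
\]
Below, $\|\cdot\|$ is the norm of $L^2([0,T]\times S)$, and $C$ depends neither on $s$ nor on $T$.

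Let $w$ be a form in $W^{1,2}(M)$ supported in $\{0\le t\le T\}$, and let $v=ew$. We have $e(\partial_t+B_t)w=\partial_tv+(B_t+\lambda)v$. Integrating by parts in $t$,
\[
\|e(\partial_t+B_t)w\|^2=\|\partial_tv\|^2+\|(B_t+\lambda)v\|^2+2s\|v\|^2-\langle(\partial_tB_t)v,v\rangle .
\]
By ellipticity, the derivatives of $v$ along $S$ satisfy
\[
\|\nabla_Sv\|\le C\|(B_t+\lambda)v\|+C(1+sT)\|v\|.
\]
It follows that $|\langle(\partial_tB_t)v,v\rangle|\le\frac12\|(B_t+\lambda)v\|^2+C(1+sT)\|v\|^2$. For $T$ small and $s$ large we can absorb this term and the one coming from $F_t$, and we get
\[
\|\partial_tv\|^2+\|(B_t+\lambda)v\|^2+s\|v\|^2\le C\|eDw\|^2 .
\]
Consequently
\begin{equation}\label{carl}
\|ew\|\le Cs^{-1/2}\|eDw\|,\qquad\|ew\|+\|e\nabla w\|\le C(1+Ts^{1/2})\|eDw\| .
\end{equation}

Let $X=\chi(t)W$, seen as a $1$-form, where $\chi=1$ for $t\le T/2$ and $\chi=0$ for $t\ge T$. Set $E=dX+2\kappa d^*X$. Then $|DX|\le|E|$, and the Weitzenb\"ock formula gives
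\[
DE=d^*dX+2\kappa\,dd^*X=-P_gX+2\,\mathrm{Ric}_g(X).
\]
Apply the second inequality of \eqref{carl} to $X$ and the first one to $E$:
\[
\|eX\|+\|e\nabla X\|\le C(T+s^{-1/2})\|eDE\| .
\]
For $t\le T/2$ we have $|DE|\le C(|X|+|\nabla X|)$. This part of the right-hand side is absorbed once $T$ is fixed small enough and $s$ is large. For $T/2\le t\le T$ we have $e\le\exp(sT^2/4)$. Hence $\exp(-sT^2/4)\|eX\|$ stays bounded as $s\to+\infty$. This forces $W=0$ for $t<T/2$, contrary to the choice of $S$.
\end{proof}

\section{The limit equation for generic data: proof of Theorem \ref{gen}.}\label{secgen}

\subsection{Openness.}

\begin{lemme}\label{closed}
Let $(g_k,\tau_k,\sigma_k)\to(g,\tau,\sigma)$ in $\cD$, where $0$ is a regular value of $\tau$. Let $(\theta_k,W_k)$ be normalized limit solutions for these data. Then a subsequence converges in $\RR\times W^{1,q}$ to a normalized limit solution for $(g,\tau,\sigma)$.
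\end{lemme}

\begin{proof}
Apply Lemma \ref{limit} with $\rho_k=|A_k|/(\sqrt\kappa|\tau_k|)$, where $A_k=\theta_k\sigma_k+L_{g_k}W_k$. Condition \eqref{ident} holds because $A_k\to A$ in $L^q$ and $\tau_k\to\tau$ uniformly.
\end{proof}

Having $0$ as a regular value is a $C^1$-open condition on $\tau$. So Lemma \ref{closed} shows that $\cG$ is open.

\subsection{A reflection principle.}

We now exploit the vanishing of $A$ on $\Sigma$ in a region where the metric is flat and $\tau$ is linear. In coordinates we write $\Delta=\sum_i\partial_i^2$, and for a symmetric tensor $S$ we set
\[
\mathcal C(S)=\partial_1S_{2n}-\partial_2S_{1n}.
\]
The indices $1$, $2$ and $n$ are distinct since $n\ge3$. If $U$ is a coordinate ball centered at the origin, we set $U^+=U\cap\{x_n>0\}$ and $U^0=U\cap\{x_n=0\}$.

\begin{lemme}\label{refl}
Let $U$ be a coordinate ball centered at the origin, in which $\tau=cx_n$ with $c\ne0$. Let $K\subset U^+$ be a finite union of disjoint closed balls, and assume that $g$ is the Euclidean metric in $U\setminus K$. Let $(\theta,W)$ be a limit solution and $\omega=\partial_1W^2-\partial_2W^1$.
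\begin{enumerate}
\item The function $\theta\,\mathcal C(\sigma)$ is real analytic on $U^0$.
\item If $\theta=0$, then $\omega$ agrees in $U\setminus K$ with a function which is harmonic in all of $U$.
\end{enumerate}
\end{lemme}

\begin{proof}
Since $\sigma$ is divergence-free, \eqref{L} reads
\[
\Delta W+\Big(1-\frac2n\Big)\nabla\Div W=\kappa c\rho\,\partial_n\qquad\text{in }U\setminus K .
\]
The first two components of the right-hand side vanish. Hence $\Delta\omega=0$ in the sense of distributions, and $\omega$ is real analytic in $U\setminus K$, in particular across $U^0$. Next, $(L_gW)_{in}=\partial_iW^n+\partial_nW^i$ for $i=1,2$, so
\[
\mathcal C(A)=\theta\,\mathcal C(\sigma)+\partial_n\omega\qquad\text{in }U\setminus K .
\]
Test this identity against $\delta^{-1}\chi(x_n/\delta)\zeta(x_1,\dots,x_{n-1})$, where $\zeta\in C_c^\infty(U^0)$, $\chi\in C_c^\infty(-1,1)$ and $\int\chi=1$. The operator $\mathcal C$ differentiates only in $x_1$ and $x_2$. So the left-hand side is at most $C\delta^{-1}\int_{\{|x_n|\le\delta\}}|A|$ in absolute value, which tends to $0$ as in \eqref{trace}. The right-hand side is smooth, and we conclude that
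\[
\theta\,\mathcal C(\sigma)+\partial_n\omega=0\qquad\text{on }U^0 .
\]
This proves (1). If $\theta=0$, the Schwarz reflection principle shows that $\omega(x_1,\dots,x_{n-1},-|x_n|)$ is harmonic in $U$. This function equals $\omega$ in the lower half-ball. By analyticity it equals $\omega$ in the connected set $U\setminus K$, which proves (2).
\end{proof}

\subsection{Limit solutions with $\theta=0$.}

These solutions do not involve $\sigma$. Part (2) of Lemma \ref{refl} says that a change of the metric inside $K$ creates no singularity in the harmonic continuation of $\omega$. We show that for a suitable change this is possible only if $W=0$.

\begin{prop}\label{homog}
Let $(g_0,\tau,0)\in\cD$, where $0$ is a regular value of $\tau$. Let $U_1,\dots,U_l$ be disjoint coordinate balls, in each of which $g_0$ is Euclidean and $\tau$ is a nonzero multiple of $x_n$. Assume that every component of $M\setminus\Sigma$ contains one of the $U_i^+$. Then there is a smooth symmetric tensor $h$, supported in a finite union of disjoint closed balls contained in $\bigcup_iU_i^+$, with the following property. For all small $\ve>0$, the only limit solution with $\theta=0$ for $g_0+\ve h$ and $\tau$ is $W=0$.
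\end{prop}

\begin{proof}
Let $\cS$ be the set of vector fields $W$ such that $(0,W)$ is a normalized limit solution for $g_0$ and $\tau$. By Lemma \ref{closed}, $\cS$ is compact in $W^{1,q}$, and if $\cS$ is empty we can take $h=0$.

Every $W\in\cS$ satisfies $|P_{g_0}W|\le C|\nabla W|/|\tau|$ in $M\setminus\Sigma$. By interior elliptic estimates and iteration, $\cS$ is bounded in $W^{2,p}_{loc}(M\setminus\Sigma)$. It is therefore compact in $C^1_{loc}(M\setminus\Sigma)$. Each $W\in\cS$ is nonzero in some component of $M\setminus\Sigma$. By Proposition \ref{uc}, it is nonzero at some point of $\bigcup_iU_i^+$. By compactness there are distinct points $y_1,\dots,y_J\in\bigcup_iU_i^+$ and $c_0>0$ such that
\begin{equation}\label{points}
\max_{1\le j\le J}|W(y_j)|\ge c_0\qquad\text{for all }W\in\cS .
\end{equation}
Let $\chi$ be smooth and supported in the unit ball of $\RR^n$, with $\int\chi=1$. Let $r>0$ be so small that the closed balls $K_j=\overline{B_{y_j}(r)}$ are disjoint and contained in $\bigcup_iU_i^+$. We set
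\[
h=\sum_{j=1}^J\chi\Big(\frac{x-y_j}r\Big)\big(dx_1^2-dx_2^2\big),
\]
each term being written in the chart that contains $y_j$.

Suppose that, for a sequence $\ve\to0$, there are normalized limit solutions $(0,W_\ve)$ for $g_\ve=g_0+\ve h$. By Lemma \ref{closed} we may assume that $W_\ve\to W\in\cS$ in $W^{1,q}$. We claim that
\begin{equation}\label{claim}
|W(y_j)|\le Cr\qquad\text{for all }j,
\end{equation}
where $C$ is independent of $r$ and of $W$. For $r$ small this contradicts \eqref{points}, and the proposition follows.

To prove the claim, fix $j$. Let $U$ be the chart containing $y_j$, and let $K$ be the union of the balls $K_{j'}$ contained in $U$. Write $z=x-y_j$ and consider the harmonic polynomials
\[
H_1=\tfrac12(z_1^2-z_n^2)z_2,\qquad H_2=\tfrac12(z_2^2-z_n^2)z_1,\qquad H_m=z_1z_2z_m\quad(3\le m\le n).
\]
They satisfy $\partial_1\partial_2H_m=z_m$ for $1\le m\le n$. Let $\zeta\in C_c^\infty(U^+)$ be equal to $1$ near $K_j$ and to $0$ near the other balls. For a given $m$ put
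\[
f=\zeta H_m,\qquad Z=(\partial_2f,-\partial_1f,0,\dots,0),
\]
and define
\[
Q_g(W,Z)=\int_M\langle L_gW,L_gZ\rangle_g\,dv_g .
\]
Since $d\tau(Z)=0$, testing \eqref{L} against $Z$ gives
\begin{equation}\label{Q1}
Q_{g_\ve}(W_\ve,Z)=0 .
\end{equation}
Let $\omega_\ve=\partial_1W_\ve^2-\partial_2W_\ve^1$, and let $\tilde\omega_\ve$ be the harmonic function in $U$ given by Lemma \ref{refl}. The field $Z$ is divergence-free for $g_0$, so $P_{g_0}Z=\Delta Z$. Integrating by parts,
\begin{equation}\label{Q2}
Q_{g_0}(W_\ve,Z)=-2\int_U\omega_\ve\,\Delta f\,dx=-2\int_U(\omega_\ve-\tilde\omega_\ve)\,\Delta f\,dx=0 .
\end{equation}
The last equality holds because $\omega_\ve=\tilde\omega_\ve$ outside $K$ and $\Delta f=0$ near $K$.

Subtract \eqref{Q2} from \eqref{Q1} and divide by $\ve$. The resulting integrand is supported in $K_j$. It is linear in $(W_\ve,\partial W_\ve)$, with coefficients that converge uniformly as $\ve\to0$, so we can pass to the limit. Recall that $L_gW$ is the trace-free part of
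\[
W^i\partial_ig_{ab}+g_{ib}\partial_aW^i+g_{ai}\partial_bW^i .
\]
We obtain
\begin{equation}\label{var}
\int_{K_j}\Big(\langle W^i\partial_ih,L_{g_0}Z\rangle+\langle L_{g_0}W,Z^i\partial_ih\rangle+O\big(|h||\partial W||\partial Z|\big)\Big)dx=0 .
\end{equation}
In $K_j$ we have $|Z|\le Cr^2$, $|\partial Z|\le Cr$ and $|h|+r|\partial h|\le C$. We also have $|\partial W|\le C$, uniformly for $W\in\cS$. So the last two terms in \eqref{var} contribute $O(r^{n+1})$. Since
\[
\langle dx_1^2-dx_2^2,L_{g_0}Z\rangle=4\,\partial_1\partial_2H_m=4z_m\qquad\text{in }K_j,
\]
the first term equals
\[
4\int z_mW^i\partial_i\big(\chi(z/r)\big)dz=-4\int\chi(z/r)\big(W^m+z_m\Div W\big)dz=-4r^nW^m(y_j)+O(r^{n+1}).
\]
Thus $|W^m(y_j)|\le Cr$ for every $m$, which is \eqref{claim}.
\end{proof}

\subsection{Density.}

Let $(g,\tau,\sigma)\in\cD$. We reach $\cG$ by a finite number of arbitrarily small changes. By Sard's theorem, after adding a small constant to $\tau$ we may assume that $0$ is a regular value.

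We first flatten the data near finitely many points of $\Sigma$. Let $M_1,\dots,M_l$ be the components of $M\setminus\Sigma$, and choose distinct points $p_i\in\partial M_i$. Take normal coordinates at $p_i$ in which $d\tau(p_i)=a_i\,dx_n$ and $\partial_n$ points into $M_i$. Let $\xi$ be the Euclidean metric in these coordinates, and let $\eta\in C_c^\infty(B_0(2))$ be equal to $1$ in $B_0(1)$. Near $p_i$, replace $g$ and $\tau$ by
\[
g_0=g+\eta(x/\delta)(\xi-g),\qquad\tau_0=\tau+\eta(x/\delta)(a_ix_n-\tau).
\]
Both $\xi-g$ and $a_ix_n-\tau$ vanish at the origin, together with their first derivatives. So the changes are bounded in $C^2$, and they are $O(\delta^{n/p})$ in $W^{2,p}$.

For small $\delta$, every function on the segment from $\tau$ to $\tau_0$ has $0$ as a regular value, and has the same $1$-jet as $\tau$ at each $p_i$. The zero sets therefore move by an isotopy, and each component of $\{\tau_0\ne0\}$ contains one of the half-balls $U_i^+$, where $U_i=\{|x|<\delta\}$. Proposition \ref{homog} now gives a metric $g_1$, arbitrarily close to $g_0$, for which $(g_1,\tau_0)$ has no nonzero limit solution with $\theta=0$.

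It remains to choose the TT tensor. Let $\sigma^\circ$ be the trace-free part of $\sigma$ for $g_1$, and set
\[
\sigma_1=\sigma^\circ-L_{g_1}P_{g_1}^{-1}\Div_{g_1}\sigma^\circ .
\]
This is a smooth TT tensor for $g_1$. It tends to $\sigma$ in $W^{1,p}$ as $g_1\to g$ in $W^{2,p}$.

In $U_1$, the metric $g_1$ is Euclidean outside a finite union $K\subset U_1^+$ of disjoint closed balls. Choose $f\in C_c^\infty(U_1\setminus K)$ which is not identically zero on $U_1^0$, and let $V=(\partial_2f,-\partial_1f,0,\dots,0)$. For $a,b\in\{1,2,n\}$ set
\[
S_{ab}=(\partial_1^2+\partial_2^2+\partial_n^2)(V_a\delta_{bn}+V_b\delta_{an})-\partial_n(\partial_aV_b+\partial_bV_a),
\]
and let all the other components of $S$ be zero. Since $V_n=0$ and $\Div V=0$, the tensor $S$ is trace-free and divergence-free. Extended by zero, it is a TT tensor for $g_1$. Moreover
\[
\mathcal C(S)=-(\partial_1^2+\partial_2^2)^2f .
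\]
On $U_1^0$ this function has compact support and is not identically zero, so it is not real analytic. Hence $\mathcal C(\sigma_1+tS)$ is real analytic on $U_1^0$ for at most one value of $t$. Take a small $t$ different from this value.

By part (1) of Lemma \ref{refl}, every limit solution for $(g_1,\tau_0,\sigma_1+tS)$ has $\theta=0$. By the choice of $g_1$, it is then $(0,0)$. This triple belongs to $\cG$, and Theorem \ref{gen} is proved. \qed

\section{Multiplicity of solutions of \eqref{C}.}\label{secmult}

We now prove Theorem \ref{main}. The set $\cG$ is open and dense by Theorem \ref{gen}. Fix $(g,\tau,\sigma)\in\cG$.

\subsection{No solution when $\theta$ is large.}

Theorem \ref{stab}, applied to a constant sequence of data, gives $\theta_2>0$ and $R>0$ such that every solution of \eqref{C} satisfies
\begin{equation}\label{bound}
\theta\le\theta_2\qquad\text{and}\qquad\|W\|_{C^1}<R .
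\end{equation}
This proves the first assertion of the theorem. From now on we assume that $Y(g)>0$.

\subsection{The degree of the system.}

For a continuous tensor $A\not\equiv0$, the Lichnerowicz equation
\[
c_n\triangle_g\vp+R_g\vp+\kappa\tau^2\vp^{N-1}=|A|^2\vp^{-N-1}
\]
has a unique positive solution $\Phi(A)\in W^{2,p}$ when $Y(g)>0$, see \cite{Ise,Max09}. Its linearization at $\vp=\Phi(A)$ maps the positive function $\vp$ to
\[
(N-2)\kappa\tau^2\vp^{N-1}+(N+2)|A|^2\vp^{-N-1},
\]
which is nonnegative and nonzero. So the linearization has positive first eigenvalue. By the implicit function theorem, $\Phi$ is of class $C^1$ on $C^0\setminus\{0\}$.

Let $\psi>0$ be a first eigenfunction of $c_n\triangle_g+R_g$, with eigenvalue $\lambda_1>0$. At a maximum point of $\vp/\psi$ we have $\lambda_1\vp\le|A|^2\vp^{-N-1}$. Hence
\begin{equation}\label{super}
\|\Phi(A)\|_{C^0}^N\le C\|A\|_{C^0}^{\frac n{n-1}} .
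\end{equation}
In particular, $\Phi$ extends continuously by $\Phi(0)=0$.

For a TT tensor $S$ and a $C^1$ vector field $W$, define
\[
T_S(W)=P_g^{-1}\big(\kappa\,\Phi(S+L_gW)^Nd\tau\big).
\]
This map is continuous from $C^0\times C^1$ to $W^{2,p}$ and bounded on bounded sets. It is therefore compact with values in $C^1$. If $S+L_gW\equiv0$, then $S=0$ and $W=0$ by orthogonality. So, except for the fixed point $0$ of $T_0$, the fixed points of $T_{\theta\sigma}$ correspond exactly to the solutions of \eqref{C}. They are smooth by elliptic regularity.

Let $\mathcal B_R$ be the open ball of radius $R$ in $C^1$. By \eqref{bound}, $T_{\theta\sigma}$ has no fixed point outside $\mathcal B_R$, and none at all if $\theta>\theta_2$. Homotopy invariance gives
\begin{equation}\label{deg0}
\deg(I-T_{\theta\sigma},\mathcal B_R,0)=0\qquad\text{for all }\theta\ge0 .
\end{equation}
By compactness, $T_S$ has no fixed point on $\partial\mathcal B_R$ when $\|S\|_{C^0}$ is small. Joining $S$ to $0$, we see that \eqref{deg0} also holds with any such $S$ in place of $\theta\sigma$.

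\subsection{Two solutions when the TT tensor is small.}

The exponent in \eqref{super} is larger than $1$. This is the mechanism behind the existence results of \cite{HNT,Max09}, see also \cite{Ngu}. It gives $0<r<R$ such that
\begin{equation}\label{small}
\|T_S(W)\|_{C^1}\le\tfrac14\big(\|S\|_{C^0}+\|W\|_{C^1}\big)\qquad\text{if }\|S\|_{C^0}\le r\text{ and }\|W\|_{C^1}\le r .
\end{equation}
For small $S$, the map $T_S$ thus sends $\overline{\mathcal B_r}$ into $\mathcal B_r$. With \eqref{deg0} we obtain
\[
\deg(I-T_S,\mathcal B_r,0)=1,\qquad\deg(I-T_S,\mathcal B_R\setminus\overline{\mathcal B_r},0)=-1 .
\]
Hence $T_S$ has fixed points $W_-$ and $W_+$ with $\|W_-\|_{C^1}<r<\|W_+\|_{C^1}<R$. Set $\vp_\pm=\Phi(S+L_gW_\pm)$. If $S=0$, then $(\vp_+,W_+)$ solves $(C_0)$. If $S\not\equiv0$, both pairs are solutions.

Let us compare their volumes. By \eqref{small} we have $\|W_-\|_{C^1}\le\|S\|_{C^0}$. By \eqref{super}, $\int_M\vp_-^Ndv_g\to0$ as $S\to0$. On the other hand, $\vp_+$ is bounded by \eqref{super}, so
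\[
r<\|W_+\|_{C^1}\le C\|\vp_+^N\|_{L^p}\le C\Big(\int_M\vp_+^Ndv_g\Big)^{1/p}.
\]
The two volumes therefore differ when $S$ is small. Taking $S=\theta\sigma$ gives $\theta_1$.

\subsection{The nondegenerate case.}

Let $\theta>0$ and let $(\vp,W)$ be a nondegenerate solution of \eqref{C}. The map $T_{\theta\sigma}$ is of class $C^1$ near $W$. If $X$ is in the kernel of $I-DT_{\theta\sigma}(W)$, then the pair
\[
\big(D\Phi(\theta\sigma+L_gW)[L_gX],\,X\big)
\]
solves the linearized system, so $X=0$. Thus $W$ is an isolated fixed point of index $\pm1$. By \eqref{deg0} there is another fixed point, and it gives a second solution. The proof of Theorem \ref{main} is complete. \qed

\end{document}
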